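\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\SCM}{\operatorname{SCM}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}

\title{Mutual algebraicity and finite spectra of computable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite subsets of $\omega$ are spectra of computable models of
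disintegrated strongly minimal theories, in arbitrary computable languages. First, we show
that if $M_k$, with $k$ finite, is the largest model with a computable copy, then
$M_2,\dots,M_k$ all have computable copies. Second, we show that there is no other
restriction. In particular, $\{2\}$ is such a spectrum and $\{3\}$ is not.

Both results rest on the decomposition of a mutually algebraic structure into components.
We show that existential formulas without parameters detect the components, and that the
components of a finite piece of a structure can be rearranged without changing its atomic
diagram.
\end{abstract}

\section{Introduction}

The countable models of an $\aleph_1$-categorical, non-$\aleph_0$-categorical theory $T$
form an elementary chain $M_0\prec M_1\prec\dots\prec M_\omega$ \cite{BaL}. The
\emph{spectrum of computable models} $\SCM(T)$ is the set of $\alpha\le\omega$ such that
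$M_\alpha$ has a computable copy, and the spectrum problem asks which sets arise in this
way. Besides $\emptyset$ and $[0,\omega]$, the examples in the literature are $\{0\}$
\cite{Gon}, $[0,n]$ \cite{Kud}, $[0,\omega)$ and $[1,\omega]$ \cite{KNS}, the intervals
$[1,\alpha)$ (due to Nies and Hirschfeldt, see \cite{Nies}), $\{\omega\}$ \cite{HKS},
$\{0,\omega\}$ \cite{And}, and $[0,n]\cup\{\omega\}$ \cite{AMer}.

Most of these were obtained from strongly minimal theories that are \emph{disintegrated},
meaning that $\acl(X)=\bigcup_{a\in X}\acl(a)$ for nonempty $X$. The spectrum of such a
theory is $\Sigma^0_5$ \cite{GHLLM}, and much more is known under hypotheses on the
language. Andrews and Medvedev \cite{AMed} show that in a finite language it is
$\emptyset$, $\{0\}$, or $[0,\omega]$. Andrews and Lempp \cite{AL} show that binary
languages give exactly seven spectra and ternary languages at most eighteen, and they
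nearly complete the classification when every relation has Morley rank at most one. We
solve the spectrum problem for disintegrated theories and finite subsets of $\omega$, with
no hypothesis on the language.

\begin{theorem}[Theorem \ref{thm:main}]
A finite set $S\subset\omega$ is the spectrum of a disintegrated strongly minimal theory if
and only if $S\setminus\{0,1\}$ is empty or is an interval $[2,k]$.
\end{theorem}

Thus, for finite $n$, the model $M_n$ can be the only computable model of such a theory
exactly when $n\le2$. The spectra $[2,k]$ and $\{0\}\cup[2,k]$ are not on the list above.
We do not classify the spectra that are infinite or contain $\omega$. The necessity of the
condition is the following statement.

\begin{theorem}[Theorem \ref{thm:down}]
Suppose a disintegrated strongly minimal theory, not $\aleph_0$-categorical, has a
computable model of finite dimension $k$ and none of larger dimension. Then it has a
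computable model of dimension $\ell$ whenever $2\le\ell\le k$.
\end{theorem}

Our tool is the notion of an MA-presentation, introduced by Braunfeld and Laskowski
\cite{BL}. A disintegrated strongly minimal structure is mutually algebraic, so after naming
parameters it can be presented by relations of bounded degree. It then falls into connected
components, which away from the parameters do not depend on the presentation. In an infinite
language one may need infinitely many parameters, and a computable construction cannot be
given them in advance. In Section~2 we eliminate the parameters, and deduce that the
components of a finite-dimensional computable model are $\Delta^0_2$.

In Section~3 we use this to copy $\ell$ of the $k$ components. Copying a submodel from an
approximation to it is a familiar method, used for instance in \cite{AL}. The difficulty is
an element whose image has to be corrected infinitely often. We arrange that such an element
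would produce a computable model of dimension greater than $k$. The number $2$ appears
because a point lies in at most one component, so of any two components, one can be moved
without moving the point.

In Section~4 we prove sufficiency. Here we use the dependence of the components on the
presentation: we repeatedly change the presentation behind a finite atomic diagram, cutting
its components in half. All reducts of the resulting structures to finite languages are
cellular. Using finite groups to approximate the generic component goes back to the cubes of
\cite{KNS} and the Cayley graphs of \cite{HLZ}, and the priority argument is a variant of
Friedberg's method of $e$-states \cite{Fr}.

Apart from Facts \ref{fact:ma} and \ref{fact:pres}, we use only the basic theory of strongly
minimal sets, as in \cite{TZ}, and the limit lemma.

\section{Mutual algebraicity and existential formulas}

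All languages are computable. We take them to be relational, since replacing functions and
constants by their graphs does not affect which models are computable.

\subsection{MA-presentations}

\begin{definition}
A formula, possibly with parameters, is \emph{mutually algebraic} in $M$ if for some $K$,
each element of $M$ occurs in at most $K$ tuples satisfying it. A set $\A$ of
quantifier-free mutually algebraic formulas is \emph{acceptable} if every atomic formula is
equivalent in $M$ to a boolean combination of members of $\A$. We call $M$ \emph{mutually
algebraic} if it has an acceptable set.
\end{definition}

This is equivalent to the usual definition by results of Laskowski \cite{Las09,Las13}, to
whom the next fact is also due; see \cite[Section 2]{BL}.

\begin{fact}\label{fact:ma}
Every model of a weakly minimal trivial theory, and so of a disintegrated strongly minimal
theory, is mutually algebraic. A reduct of a mutually algebraic structure is mutually
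algebraic.
\end{fact}

Taking the members of $\A$ as the basic relations, and naming their parameters, gives an
\emph{MA-presentation} of $M$. Its components are those of the graph joining two elements
when they occur together in a basic relation. We need the following two results about
MA-presentations, which we translate back into the language of $M$.

\begin{fact}[{\cite[Section 2]{BL}}]\label{fact:pres}
Let $M$ be infinite, and let $D$ be the set of parameters of an acceptable set.
\begin{enumerate}
\item Every formula over $D$ is equivalent to a boolean combination of existential formulas
over $D$.
\item If $b\notin\acl(D)$, then the component of $b$ is $\acl(Db)\setminus\acl(D)$. In
particular, each element of this set satisfies an algebraic existential formula over $Db$.
\end{enumerate}
\end{fact}

\subsection{Eliminating the parameters}

Until the end of Section~3, $T$ is a disintegrated strongly minimal theory that is not
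$\aleph_0$-categorical, $\MM$ is a large saturated model of $T$, and $Z=\acl(\emptyset)$.
Elements outside $Z$ are \emph{generic}, and they all have the same type. Recall that an
infinite algebraically closed set is an elementary substructure. If $b$ is generic then
$\acl(b)$ is infinite, as otherwise all finite sets would have finite closure and $T$ would
be $\aleph_0$-categorical. So for finite $n$, the model $M_n$ has dimension $n$ if $Z$ is
infinite, and dimension $n+1$ if $Z$ is finite.

By strong minimality, each formula $\exists^\infty x\,\phi$ is equivalent to
$\exists^{\ge N}x\,\phi$ for some $N$. It is therefore equivalent to an existential formula
whenever $\phi$ is existential.

\begin{definition}
An \emph{$\exists$-set over $X$} is a set defined by an existential formula with parameters
in $X$. An element is \emph{hit} over $X$ if it lies in a finite $\exists$-set over $X$, and
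\emph{missed} over $X$ if it lies outside a cofinite $\exists$-set over $X$. Let $\cl(X)$ be
the set of elements hit over $X$.
\end{definition}

\begin{lemma}\label{lem:elim}
Let $c\in\MM$ and $X\subset\MM$.
\begin{enumerate}
\item If $c$ is hit (missed) over $\cl(X)$, then it is hit (missed) over $X$.
\item If $I$ is independent over $Xc$ and $c$ is hit (missed) over $XI$, then it is hit
(missed) over $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\phi(x,\bar d)$ be existential, with $\bar d$ from $\cl(X)$. Let $P$ be a finite
$\exists$-set of tuples over $X$ containing $\bar d$. The set $P_\infty$ of $\bar e\in P$
with $\phi(\MM,\bar e)$ infinite is an $\exists$-set over $X$, say of size $m$. So is
$P\setminus P_\infty$, since it consists of the tuples in $P$ that differ from each of $m$
distinct members of $P_\infty$.

If $\phi(\MM,\bar d)$ is finite, it is contained in the finite $\exists$-set
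$\bigcup_{\bar e\in P\setminus P_\infty}\phi(\MM,\bar e)$. If it is cofinite, it contains
the cofinite set $\bigcap_{\bar e\in P_\infty}\phi(\MM,\bar e)$. This too is an
$\exists$-set over $X$, defined by saying that $\phi(x,\bar e)$ holds for $m$ distinct
$\bar e\in P_\infty$.

(2) Let $\phi(x,\bar z)$ be existential over $X$, and let $\bar d$ be a tuple of distinct
elements of $I$. The formula
$\phi^*(x):=\exists^\infty z_1\cdots\exists^\infty z_n\,\phi(x,\bar z)$ is equivalent to an
existential formula over $X$. We have $\phi^*(a)\leftrightarrow\phi(a,\bar d)$ whenever
$\bar d$ is independent over $Xa$. This applies to $a=c$ and, by exchange, to every
$a\notin\acl(X\bar d)$. So $\phi^*(x)$ and $\phi(x,\bar d)$ agree at $c$, and they are both
finite or both cofinite.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $b$ be generic.
\begin{enumerate}
\item If $c\in\acl(b)\setminus Z$, then $c\in\cl(b)$.
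\item If $c\in Z$, then some existential formula without parameters holds of exactly one of
$b$ and $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ be a countably infinite set independent over $b$, and let $Y=\cl(I)$. By
Lemma~\ref{lem:elim}(1), $\cl(Y)=Y$. A nonempty $\exists$-set of elements over $Y$ is either
finite, and so contained in $Y$, or cofinite, and so meets $Y$. Choosing witnesses one at a
time, we see that every existential sentence over $Y$ true in $\MM$ is true in the
substructure $Y$.

Expand $Y$ by the restrictions of the formulas in an acceptable set for $\MM$. The new
relations form an acceptable set for the expansion, so $Y$ is mutually algebraic by
Fact~\ref{fact:ma}. Let $\A$ be an acceptable set for $Y$, with parameters $D\subseteq Y$.
The bounds and equivalences that make $\A$ acceptable are universal sentences over $Y$, so
$\A$ is acceptable for $\MM$ as well. Note that $b\notin\acl(Y)$.

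(1) By exchange $b\in\acl(c)$, so $c\in\acl(Db)\setminus\acl(D)$. By
Fact~\ref{fact:pres}(2), $c$ is hit over $Yb\subseteq\cl(Ib)$. By Lemma~\ref{lem:elim}, it
is hit over $Ib$, and then over $b$.

(2) The elements $b$ and $c$ have different types. By Fact~\ref{fact:pres}(1), some
$\exists$-set over $Y$ contains exactly one of them. This set contains $b$ if and only if it
is cofinite, so $c$ is hit or missed over $Y$. By Lemma~\ref{lem:elim}, it is hit or missed
over $\emptyset$, which gives the required formula.
\end{proof}

\begin{corollary}\label{cor:comp}
Let $M$ be a computable model of $T$ with basis $b_1,\dots,b_k$, where $1\le k<\omega$, and
let $C_j=\acl(b_j)\setminus Z$.
\begin{enumerate}
\item The sets $Z,C_1,\dots,C_k$ partition $M$, and they are $\Delta^0_2$.
\item For $i\ne j$, some automorphism of $M$ exchanges $b_i$ and $b_j$ and fixes every point
outside $C_i\cup C_j$.
\end{enumerate}
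\end{corollary}

\begin{proof}
(1) The sets partition $M$ because $T$ is disintegrated. By Proposition~\ref{prop:exist},
$c\in Z$ if and only if some existential formula distinguishes $c$ from $b_1$, and $c\in C_j$
if and only if $c\in\cl(b_j)$ and $b_j\in\cl(c)$. So each of the finitely many parts is
$\Sigma^0_2$, and hence $\Delta^0_2$.

(2) The pairs $(b_i,b_j)$ and $(b_j,b_i)$ are both independent over
$M\setminus(C_i\cup C_j)$, so they have the same type over this set. The resulting
elementary map extends to the algebraic closure of its domain, which is $M$.
\end{proof}

\section{Models below the largest computable model}

Fix $M$ as in Corollary~\ref{cor:comp}, with universe $\omega$ and basis
$B=\{b_1,\dots,b_k\}$, and fix $\ell$ with $2\le\ell\le k$. Put $\kappa(c)=0$ for $c\in Z$
and $\kappa(c)=j$ for $c\in C_j$. By the limit lemma, $\kappa$ is the pointwise limit of a
computable sequence of functions $\kappa_t\colon M\to\{0,\dots,k\}$. Let
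$\psi_0,\psi_1,\dots$ be a computable list of the existential formulas true of $b_1$.

\subsection{Conditions}

We first describe a way of building computable models of $T$ that leaves their dimension
undetermined.

\begin{definition}
A \emph{condition} is a pair $p=(\delta,\alpha)$, where $\delta$ is a finite set of literals
in the variables $v_0,v_1,\dots$ and $\alpha$ is a finite partial map from the variables to
$M$. A \emph{realization} of $p$ is a finite partial injection from the variables to $M$
that extends $\alpha$ and satisfies $\delta$.

A condition $(\delta',\alpha')$ is an \emph{$(s,t)$-extension} of $p$ if the following hold.
\begin{enumerate}
\item[(E1)] $\delta'\supseteq\delta$, and $\delta'$ decides every atomic formula in
$v_0,\dots,v_s$ that uses equality or one of the first $s$ relation symbols.
\item[(E2)] $\kappa_t$ vanishes on the range of $\alpha'$, and this range contains every
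$c\le s$ with $\kappa_t(c)=0$.
\item[(E3)] For $v\in\dom\alpha$, if $\kappa_t(\alpha(v))=0$ then $\alpha'(v)=\alpha(v)$,
and otherwise $v\notin\dom\alpha'$.
\item[(E4)] If $i,j\le s$ and $v_i\notin\dom\alpha'$, then $\delta'$ contains literals
witnessing $\psi_j(v_i)$.
\end{enumerate}
\end{definition}

Call a condition $(\delta,\alpha)$ \emph{correct} if $\alpha$ takes its values in $Z$.

\begin{lemma}\label{lem:extend}
Let $g$ realize $p$, and let $s\in\omega$. There is a correct condition $p'$, realized by an
extension of $g$, that is an $(s,t)$-extension of $p$ for all large $t$.
\end{lemma}

\begin{proof}
Extend $g$ so that its domain contains $v_0,\dots,v_s$ and its range contains $Z\cap[0,s]$.
Let $\alpha'$ be its restriction to $g^{-1}(Z)$. The remaining values of $g$ are generic, so
they satisfy every $\psi_j$. Extend $g$ again to include the witnesses needed for (E4), and
let $\delta'$ be a large enough finite set of literals true of $g$.
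\end{proof}

Fix a nonprincipal ultrafilter $\U$ on $\omega$, and regard $M$ as an elementary
substructure of its ultrapower $M^\U$.

\begin{lemma}\label{lem:limit}
Let $p_s=(\delta_s,\alpha_s)$, for $s\ge s_0$, be a computable sequence of conditions such
that $p_{s+1}$ is an $(s,t_s)$-extension of $p_s$ for some $t_s\ge s$. Suppose $g_s$ realizes
$p_s$. Then $\bigcup_s\delta_s$ is the diagram of a computable structure $N$ on the set of
variables, and $f(v)=[g_s(v)]_\U$ is an elementary embedding of $N$ into $M^\U$. If
$f(v)\in Z$, then $\alpha_s(v)=f(v)$ for all large $s$.
\end{lemma}

\begin{proof}
By (E1), $N$ is computable and $f$ is an embedding. For $c\in Z$, (E2) and (E3) give a
variable $v$ with $\alpha_s(v)=c$ for all large $s$. So $Z\subseteq f(N)$, and the last
assertion follows as $f$ is injective.

Suppose $f(v)\notin Z$. If $v$ were in $\dom\alpha_s$ for all large $s$, then by (E3)
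$\alpha_s(v)$ would be eventually constant with value in $Z$. This is not so, and thus (E4)
gives $N\models\psi_j(v)$ for every $j$. Now let $c\in\acl(f(v))\setminus Z$. By
Proposition~\ref{prop:exist}, $c$ satisfies an existential formula $\phi(f(v),y)$ with a
finite number $m$ of solutions. The formula $\exists^{\ge m}y\,\phi(x,y)$ is equivalent to
some $\psi_j$, so all $m$ solutions lie in $f(N)$. As $T$ is disintegrated, $f(N)$ is
algebraically closed. It is infinite, and so it is an elementary substructure.
\end{proof}

\subsection{Controlling the dimension}

We will build a model of dimension $\ell$ from a main condition $p$, with
$v_0,\dots,v_{\ell-1}$ as a basis. For each $n\ge\ell$, an auxiliary condition $q_n$ will
limit the possible images of $v_n$. For a condition $q$, let
\[
X(q)=\{h(v_0): h\text{ realizes }q\text{ and maps }\{v_1,\dots,v_k\}\text{ onto }B\}.
\]
This set is computably enumerable, uniformly in $q$. If $q$ is correct, it is invariant
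under the automorphisms in Corollary~\ref{cor:comp}(2).

\begin{definition}
Suppose $p$ and $q_\ell,q_{\ell+1},\dots$ are given, as far as needed. A realization $g$ of
$p$ is \emph{$n$-good} if $B_g:=\{g(v_0),\dots,g(v_{\ell-1})\}$ is a subset of $B$ and
\[
g(v_i)\in X(q_i)\cap\acl(B_g)\qquad\text{for }\ell\le i<n.
\]
It is \emph{$(n,t)$-good} if the same holds with $\acl(B_g)$ replaced by its approximation,
the set of $c$ such that $\kappa_t(c)=0$ or $b_{\kappa_t(c)}\in B_g$.

An \emph{$(n,t)$-certificate} consists of an element $c\in X(q_n)$ and $(n,t)$-good
realizations $g_1,\dots,g_k$ such that $g_j(v_n)=c$ and $b_j\in B_{g_j}$ for each $j$. Its
\emph{guesses} are the values of $\kappa_t$ at the points $g_j(v_i)$ for $\ell\le i<n$.
\end{definition}

The point of this definition is that a certificate makes no guess about $c$.

\begin{lemma}\label{lem:cert}
Let $n\ge\ell$.
\begin{enumerate}
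\item If the guesses of an $(n,t)$-certificate agree with $\kappa$, then $p$ has an
$(n+1)$-good realization.
\item If $p,q_\ell,\dots,q_n$ are correct and $p$ has an $(n+1)$-good realization, then there
is an $(n,t)$-certificate for all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $g_j$ is $n$-good. We have $c\in\acl(b_j)$ for some $j$, and then $g_j$ is
$(n+1)$-good.

(2) Let $g$ be $(n+1)$-good and put $c=g(v_n)$. If $b_j\in B_g$, let $g_j=g$. Otherwise
$c\notin C_j$. Since $\ell\ge2$, there is also some $b_i\in B_g$ with $c\notin C_i$. Let
$g_j$ be the composite of $g$ with the automorphism from Corollary~\ref{cor:comp}(2) that
exchanges $b_i$ and $b_j$. This automorphism fixes $Z\cup\{c\}$ pointwise, so $g_j$ is an
$n$-good realization with $g_j(v_n)=c$ and $b_j\in B_{g_j}$. For large $t$, every $g_j$ is
$(n,t)$-good.
\end{proof}

\begin{theorem}\label{thm:down}
Suppose $T$ has a computable model of finite dimension $k$ and none of larger dimension. Then
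it has a computable model of dimension $\ell$ whenever $2\le\ell\le k$.
\end{theorem}

\begin{proof}
At the start of stage $s$ we have a number $n_s\ge\ell$, a condition $p$, and for each $n$
with $\ell\le n<n_s$ a condition $q_n$ and a certificate of index $n$. Initially $n_0=\ell$
and $p$ is empty.

For $t\ge s$, let $m=m(t)$ be the least index of a current certificate having a guess that
disagrees with $\kappa_t$, or $m=n_s$ if there is none. We search for $t\ge s$ for which the
following can be done, and do it.
\begin{itemize}
\item Discard $q_n$ for $n\ge m$, and start a new $q_m$ as the empty condition.
\item Replace each of $p,q_\ell,\dots,q_m$ by an $(s,t)$-extension.
\item Find $(n,t)$-certificates for the new conditions, for $\ell\le n\le m$.
\end{itemize}
We then put $n_{s+1}=m+1$. Everything required here is computably enumerable.

\begin{claim}
The search terminates.
\end{claim}

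\begin{proof}[Proof of Claim]
For large $t$ the number $m$ is constant, and the guesses of the certificates of index less
than $m$ agree with $\kappa$. So $p$ has an $m$-good realization $g$. Indeed, for $m>\ell$
this is Lemma~\ref{lem:cert}(1), while $m=\ell$ only at stage $0$, because a certificate of
index $\ell$ makes no guesses.

Apply Lemma~\ref{lem:extend} to $p$ and $g$, and to each $q_n$ with $n<m$ and a realization
witnessing $g(v_n)\in X(q_n)$. The new conditions are correct, and the extension of $g$ is
still $m$-good. Now $\acl(B_g)$ is an elementary substructure of $M$ containing $Z$ and
$g(v_0),\dots,g(v_{m-1})$. So we may choose the remaining values of $g$, including a value at
$v_m$, inside $\acl(B_g)$. Then $g(v_m)\notin B$, so $g(v_m)\in X(q_m)$ for the empty
condition $q_m$. Extend $q_m$ by Lemma~\ref{lem:extend} in the same way. Now $g$ is
$(m+1)$-good, and Lemma~\ref{lem:cert}(2) provides the certificates for all large $t$.
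\end{proof}

\begin{claim}
For each $n\ge\ell$, from some stage on $q_n$ is present and is not discarded, and $X(q_n)$
is contained in a fixed finite set.
\end{claim}

\begin{proof}[Proof of Claim]
Assume this for all smaller indices. At late stages, the guesses of the certificates of index
at most $n$ concern a fixed finite set, on which $\kappa_t$ has reached its limit. So $q_n$
is eventually started and never again discarded.

Apply Lemma~\ref{lem:limit} to the successive values of $q_n$, using realizations that map
$\{v_1,\dots,v_k\}$ onto $B$. We obtain a computable model $N$ and an elementary embedding
$f$ with $f(\{v_1,\dots,v_k\})=B$. By hypothesis $N$ has dimension at most $k$, so $f(N)=M$.
If $f(v_0)\in Z$, then eventually $X(q_n)=\{f(v_0)\}$. Otherwise, Proposition~\ref{prop:exist}
gives $j\in[1,k]$ and an existential formula $\phi(x,y)$, algebraic in $y$ for generic $x$,
with $N\models\phi(v_j,v_0)$. Once $q_n$ contains literals witnessing this, $X(q_n)$ is
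contained in the finite set $\bigcup_{b\in B}\phi(b,M)$.
\end{proof}

It follows that for each $n$, the guesses of the certificate of index $n$ eventually agree
with $\kappa$. By Lemma~\ref{lem:cert}(1), we may choose realizations $g_s$ of the successive
values of $p$ so that for each $n$, almost all $g_s$ are $n$-good. Let $N$ and $f$ be given by
Lemma~\ref{lem:limit}. For fixed $n$, the maps $g_s$ have only finitely many restrictions to
$v_0,\dots,v_{n-1}$, so $f$ agrees on these variables with an $n$-good realization. Hence
$f(v_0),\dots,f(v_{\ell-1})$ are distinct elements of $B$, and $f(N)$ lies in their algebraic
closure. Thus $N$ is a computable model of dimension $\ell$.
\end{proof}

\section{Constructing spectra}

Fix a finite set $S\subset\omega$, and let $k=\max(S\cup\{1\})$. We will build a theory whose
models of dimension $d\in S$ are computable, which has no computable model of dimension
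greater than $k$, and in which the dimensions $0$ and $1$ are computable only if they lie in
$S$.

\subsection{Towers}

\begin{definition}
A \emph{tower} of height $h\le\omega$ is a sequence $Y_1,Y_2,\dots$ of $h$ disjoint nonempty
finite sets. It determines finite groups $G_0=1$ and $G_n=V_n\rtimes G_{n-1}$, where $V_n$ is
the $\F$-vector space with basis $\{e_{g,y}:g\in G_{n-1},\ y\in Y_n\}$, and $G_{n-1}$ acts by
left multiplication on the first index. We regard $V_n$ and $G_{n-1}$ as subgroups of $G_n$,
and we write $e_y=e_{1,y}$ and $G_\omega=\bigcup_nG_n$.
\end{definition}

For $y\in Y_n$, there is a homomorphism $\pi_y\colon G_h\to\F$ sending each $e_{g,y}$ to $1$
and every other basis vector, of every $V_m$, to $0$. It vanishes on $G_{n-1}$. An element
$g\in G_n$ is \emph{odd at level $n$} if $\pi_y(g)=1$ for some $y\in Y_n$.

For a cardinal $d$, let $A(d)$ be the disjoint union of a copy $K_n$ of $G_n$ for each level
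$n$ of the tower, and $d$ copies $C_1,C_2,\dots$ of $G_h$. We call these sets the
\emph{blocks}, and write $K_{<n}=\bigcup_{m<n}K_m$, and similarly $K_{\le n}$. The group
$G_n$ acts freely on $A(d)\setminus K_{<n}$ by right multiplication, and we call its orbits
\emph{$n$-cells}.

\begin{definition}
The \emph{$n$-type} of a tuple $\bar w$ from $A(d)\setminus K_{<n}$ records which entries lie
in $K_n$, and which equations $w_j=w_ig$ hold for $g\in G_n$. A \emph{relation of level $n$}
is given by a set of $n$-types of one length. It is interpreted in every $A(d)$, where its
\emph{instances} are the tuples avoiding $K_{<n}$ whose $n$-type lies in this set.

The \emph{standard relation} of level $n$ has variables $x_{i,g}$, for $0\le i\le k+1$ and
$g\in G_n$. It says that $x_{0,1}\in K_n$, that $x_{0,1},\dots,x_{k+1,1}$ lie in distinct
$n$-cells, and that $x_{i,g}=x_{i,1}g$ for all $i$ and $g$.
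\end{definition}

\begin{lemma}\label{lem:theory}
Fix a tower of height $\omega$ and countably many relations, each of some level, including
all the standard relations. The resulting structures $A(d)$, for $d\le\omega$, are the
countable models of a disintegrated strongly minimal theory. We have
$\acl(\emptyset)=\bigcup_nK_n$, and $A(d)$ has dimension $d$.
\end{lemma}

\begin{proof}
Consider first the language with a predicate for each $K_n$ and a binary relation for each
map $u\mapsto ug$. Let $T_0$ say that the $K_n$ are disjoint, that $G_n$ acts freely on the
complement of $K_{<n}$ extending the action of $G_{n-1}$ there, and that $K_n$ is a single
$G_n$-orbit. The models of $T_0$ are exactly the $A(d)$. Given a subset $X$ of a model, let
$X'$ be the union of all the $K_n$ and all the blocks meeting $X$. Then $X'\subseteq\acl(X)$,
and any two points outside $X'$ are conjugate under an automorphism fixing $X'$ pointwise. So
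$T_0$ is complete, strongly minimal, and disintegrated, with $\acl(X)=X'$.

Every relation of level $n$ is definable in $T_0$. Conversely, there are infinitely many
$n$-cells, so the standard relation of level $n$ defines $K_n$ and the action of $G_n$.
\end{proof}

The relations of level at most $n$ are preserved by every $G_n$-equivariant permutation of
the complement of the finite set $K_{\le n}$. So each reduct of $A(d)$ to a finite language
is cellular in the sense of \cite{BL}.

\subsection{Changing the presentation}

We now want to cut the cells of a finite structure $A(d)$ and reassemble the pieces, without
changing its atomic diagram. This is possible provided no instance of a relation leaves a
piece that is too small.

\begin{definition}
A \emph{grading of depth $r$} at level $n$ is a map $\chi\colon Y_n\to\F^r$ that takes every
value at least $r+3$ times. A subset of $Y_n$ is \emph{rich} if $\chi$ takes every value at
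least $r+3$ times on it. A relation of level $n$ is \emph{rich} if for every instance
$\bar w$, the set of entries of $\bar w$ is a union of $(n-1)$-cells, and every $n$-cell
meeting $\bar w$ contains a point $u$ for which $\{y\in Y_n:ue_y\in\bar w\}$ is rich.
\end{definition}

Standard relations are rich, since their instances are unions of $n$-cells. In the next
lemma, primes refer to the new tower.

\begin{lemma}\label{lem:rebuild}
Suppose we are given the following.
\begin{itemize}
\item A tower of finite height $h$ with a grading at each level, and a level $n\le h$ whose
grading has depth $r\ge1$.
\item A finite list of rich relations.
\item A marked point in each block $C_i$ of each $A(d)$, for $d\in S$.
\item A set $J\subseteq[n,h]$, and for each $m\in J$ an element $g_m$ that is odd at level
$m$.
\end{itemize}
Then we can effectively find a graded tower of height $n$ that is unchanged below level $n$
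and has depth $r-1$ at level $n$, a rich relation $R'$ of level $n$ for each listed $R$ of
level at least $n$, and injections $\iota\colon A(d)\to A'(d)$ for $d\in S$, with the
following properties.
\begin{enumerate}
\item $\iota$ is the identity on $K_{<n}$ and is $G_{n-1}$-equivariant elsewhere. It sends
the marked point of $C_i$ into $C'_i$.
\item $\iota$ sends $A(d)\setminus K_{<n}$ into $K'_n$ if $d=0$, and into
$C'_1\cup\dots\cup C'_d$ if $d\ge1$.
\item If $\iota(u')=\iota(u)g$ with $g\in G'_n\setminus G_{n-1}$, then $g$ is odd at level
$n$.
\item If $d\ge2$, $m\in J$, and $u\in A(d)\setminus K_{<m}$, then $\iota(u)$ and
$\iota(ug_m)$ lie in different $n$-cells.
\item The $n$-types in $R'$ are those of the tuples $\iota(\bar w)$, where $\bar w$ is an
instance of $R$ in some $A(d)$ with $d\in S$.
\item $\iota$ is an embedding, when each $R$ of level at least $n$ is replaced by $R'$ and
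the relations of lower level are kept.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the grading at level $n$ as $\chi=(\chi_1,\chi_2)$, with values in
$\F\times\F^{r-1}$. Define homomorphisms on $G_h$ by
\[
\lambda=\sum_{y\in Y_n}\chi_1(y)\pi_y,\qquad \Lambda=\sum_{y\in Y_n}\chi_2(y)\pi_y.
\]
We modify $\lambda$ by going through $m\in J$ in increasing order. If $\lambda(g_m)=0$, add to
$\lambda$ some $\pi_y$ with $y\in Y_m$ and $\pi_y(g_m)=1$. This does not change $\lambda$ on
$G_{m-1}$. In the end $\lambda(g_m)=1$ for all $m\in J$, and $\lambda(e_y)=\chi_1(y)$ for all
but at most one $y\in Y_n$. Both $\lambda$ and $\Lambda$ vanish on $G_{n-1}$.

In each block outside $K_{<n}$, of each $A(d)$ with $d\in S$, choose a base point $o$, using
the marked point if there is one. Give the point $og$ the \emph{color} $\lambda(g)$ and the
\emph{grade} $\Lambda(g)$. Both are constant on $(n-1)$-cells. Let $Y'_n$ be the set of
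$(n-1)$-cells in all these blocks, with cells from different structures regarded as distinct,
and let $\chi'$ assign to each its grade. Add dummy elements to $Y'_n$ if necessary, so that
$\chi'$ is a grading of depth $r-1$.

Next we assign each of these cells to a block of $A'(d)$. If $d=0$, all go to $K'_n$. If
$d\ge1$, a cell of color $\epsilon\in\{0,1\}$ goes to $C'_{i+\epsilon}$ if it lies in $C_i$,
and to $C'_{1+\epsilon}$ if it lies in some $K_m$, with subscripts taken modulo $d$. Choose a
point $u_y$ in each cell $y$. For $g\in G_{n-1}$, let $\iota(u_yg)$ be the element $e_yg$ of
the copy of $G'_n$ to which $y$ was assigned. Let $\iota$ be the identity on $K_{<n}$, and
take (5) as the definition of $R'$.

Properties (1) and (2) are immediate. In (3), the points $u$ and $u'$ lie in different cells
$y$ and $y'$, so $\pi_y(g)=1$. In (4), the points $u$ and $ug_m$ lie in one block and have
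different colors, so they are sent to different blocks.

We check that $R'$ is rich. Let $\bar w$ be an instance of $R$ in some $A(d)$, and let $W$ be
a block meeting $\bar w$. There are $u\in W$ and a rich $Q\subseteq Y_n$ with $ue_y\in\bar w$
for all $y\in Q$. (If $R$ has level greater than $n$, then $\bar w$ is a union of $n$-cells
and we may take $Q=Y_n$.) The points $ue_y$ lie in distinct $(n-1)$-cells. With at most one
exception, the color and grade of $ue_y$ are those of $u$ translated by $\chi(y)$. So every
combination of color and grade occurs on at least $r+2$ of the $(n-1)$-cells in
$\bar w\cap W$. Consequently, in each new block meeting $\iota(\bar w)$, the set of
$y\in Y'_n$ with $e_y\in\iota(\bar w)$ is rich. Also $\iota(\bar w)$ is a union of
$(n-1)$-cells. The conditions for richness depend only on the $n$-type of the instance, so
$R'$ is rich.

It remains to prove (6). Relations of lower level are preserved and reflected by (1), and
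instances of $R$ are sent to instances of $R'$. Conversely, suppose $\iota(\bar z)$ is an
instance of $R'$. It has the $n$-type of some $\iota(\bar w)$ as in (5), and it suffices to
show $\bar z=\bar w$. On each block meeting $\iota(\bar w)$, the map
$\iota(w_j)\mapsto\iota(z_j)$ is left multiplication by some $vg\in G'_n$, with $v\in V'_n$
and $g\in G_{n-1}$. This block contains entries $e_y$ of $\iota(\bar w)$ for at least three
distinct $y$. Each is sent into the range of $\iota$, so for each there is $y'$ with
\[
v+e_{g,y}=e_{1,y'}.
\]
Adding two of these equations gives $g=1$ and $\{y_1,y_2\}=\{y_1',y_2'\}$. Using a third, we
get $y'=y$, and so $v=0$. Thus $\iota(z_j)$ and $\iota(w_j)$ are the same element $e_ya$ of
$G'_n$. Since $y$ determines the structure and the cell, $z_j=u_ya=w_j$.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:build}
There is a disintegrated strongly minimal theory $T$, with $\acl(\emptyset)$ infinite, such
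that $S\subseteq\SCM(T)\subseteq S\cup[2,k]$.
\end{proposition}

\begin{proof}
At each stage we have a finite graded tower, the structures $A(d)$ for $d\in S$ with their
marked points, and finitely many relation symbols, each interpreted by a rich relation. We
begin with the tower of height $0$, so that each $C_i$ consists of its marked point. Each
level $n$ has a \emph{standard symbol}, interpreted by its standard relation, and a
\emph{state} $\sigma_n\in\{0,1\}^n$. A binary string is \emph{left of} another if it has a
$0$, and the other a $1$, at the first place where they differ.

Let $N_e$ be the $e$-th partial computable atomic diagram with universe $\omega$. A
\emph{task} at level $n$ is a pair $(e,\bar a)$, where $e<n$ and $\bar a$ is a $(k+1)$-tuple
of numbers at most $n|G_{n-1}|$. Fix a computable pairing with
$\langle e,b\rangle\ge\max(e,b)$. Stage $s\ge1$ begins with a tower of height $h<s$, and has
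two steps.

\medskip\noindent\textbf{Step 1.} We define $\tau_s\in\{0,1\}^s$ recursively. Suppose
$\sigma=\tau_s{\restriction}i$ has been defined, where $i=\langle e,b\rangle$. Let $n_\sigma$
be the maximum of $i+1$ and all $t<s$ such that $\tau_t$ is left of $\sigma$. Say that a
number $x$ is \emph{shown in position $(j,g)$ at level $m$} if, by stage $s$, $N_e$ has
declared the current standard symbol of level $m$ true of a tuple having $b$ in position
$(1,1)$ and $x$ in position $(j,g)$. Call a pair $(m,g)$ \emph{eligible} if the following
hold.
\begin{enumerate}
\item[(A1)] $n_\sigma<m\le h$, the string $\sigma0$ is left of $\sigma_m$, and $m$ is less
than every level attacked at this stage by a proper initial segment of $\sigma$.
\item[(A2)] $g$ is odd at level $m$, some $x$ is shown in position $(1,g)$ at level $m$, and
every $x'<x$ is shown in a position of the form $(0,g')$ or $(1,g')$ at a level at most
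$n_\sigma$.
\end{enumerate}
If there is an eligible pair, then $\sigma$ \emph{attacks} one with $m$ least, and
$\tau_s(i)=0$. Otherwise $\tau_s(i)=1$.

\medskip\noindent\textbf{Step 2.} A task $(e,\bar a)$ at level $n$ is \emph{ready} if it has
not been served since level $n$ was last created, and by stage $s$, $N_e$ has declared the
standard symbol of level $n$ true of a tuple containing all entries of $\bar a$. Look for the
least $n\le h$ such that $\tau_s{\restriction}n$ is left of $\sigma_n$ or some task at level
$n$ is ready.

If there is such an $n$, we \emph{rebuild} level $n$. By (A1), the attacked levels are
distinct and at least $n$, so we may apply Lemma~\ref{lem:rebuild} with the attacked pairs as
the $(m,g_m)$. A symbol that was interpreted by a relation $R$ of level at least $n$ is now
interpreted by $R'$. We identify each $A(d)$ with its image under $\iota$, and declare the
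ready tasks at level $n$ served.

If there is no such $n$, then nothing was attacked, and we \emph{create} level $n=h+1$. Choose
$Y_n$ with a grading of depth $2^n(a+1)$, where $a$ is the number of tasks at level $n$.
Enlarge each $A(d)$ by adding $K_n$ and extending each $C_i$ along $G_{n-1}\subset G_n$.

In either case we say that we \emph{act} at level $n$. We put
$\sigma_n=\tau_s{\restriction}n$ and introduce a new standard symbol for level $n$.

\medskip
As long as we do not act below level $n$, each rebuilding of level $n$ serves a task or moves
$\sigma_n$ to the left. So there are fewer than $2^n(a+1)$ of them, and the depth of the
grading is never exhausted. By induction, there is a last stage $t_n$ at which we act at a
level at most $n$. At that stage we act at level $n$ exactly, and $n\le t_n<t_{n+1}$. From now
on, $G_n$, $K_n$, $\sigma_n$, and the standard symbol of level $n$ have their final values,
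taken at stage $t_n$.

The level of a symbol never increases, and its interpretation changes only when we act at or
below that level. So every symbol has a final interpretation. Let $T$ be the theory given by
Lemma~\ref{lem:theory}. Its language is computable, as one symbol is introduced at each stage.

For $d\in S$, the finite structures $A(d)$ form a computable chain, by
Lemma~\ref{lem:rebuild}(6). If $o_1,\dots,o_d$ are the marked points, then at stage $t_n$ the
structure is the disjoint union of $K_{\le n}$ and the cells $o_iG_n$, and later stages
preserve $K_1,\dots,K_n$ and the actions of $G_1,\dots,G_n$. So the union of the chain is a
computable model of $T$ of dimension $d$. Thus $S\subseteq\SCM(T)$.

Now suppose $N=N_e$ is a model of $T$. In the following, $\iota$ is the map used at stage
$t_n$.

\begin{claim}\label{cl:follow}
Let $(e,\bar a)$ be a task at level $n$, with $\bar a$ avoiding $K_{<n}$ in $N$. Then level
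$n$ is rebuilt at stage $t_n$, and $\bar a$ has the $n$-type of a tuple from $\iota(A(d))$,
for some $d\in S$.
\end{claim}

\begin{proof}[Proof of Claim]
In $N$, some instance of the standard relation of level $n$ contains $\bar a$. So the task is
served after the last creation of level $n$, as otherwise it would be ready after stage $t_n$.
Let $R$ be the symbol that made it ready. Then $N$ satisfies $R$ on a tuple containing
$\bar a$, and the final interpretation of $R$ is the one given by Lemma~\ref{lem:rebuild}(5)
at stage $t_n$.
\end{proof}

By repeating entries, the claim also applies to shorter tuples. Suppose the dimension of $N$
is not in $S\cup[2,k]$. We reach a contradiction in each of three cases.

\medskip\noindent\textbf{Case 1.} $N$ has dimension greater than $k$.

\medskip
Let $\bar a$ be an independent $(k+1)$-tuple, and let $n$ be large. The entries of $\bar a$
lie in $k+1$ distinct $n$-cells other than $K_n$. This contradicts Claim~\ref{cl:follow} and
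Lemma~\ref{lem:rebuild}(2).

\medskip\noindent\textbf{Case 2.} $N$ has dimension $0$, and $0\notin S$.

\medskip
Let $x$ be the least element of $N$ outside $K_{\le e}$. Then $x\in K_n$ for some $n>e$, and
$x\le|K_{\le e}|\le n|G_{n-1}|$. As $0\notin S$, Claim~\ref{cl:follow} and
Lemma~\ref{lem:rebuild}(2) give $x\notin K_n$, a contradiction.

\medskip\noindent\textbf{Case 3.} $N$ has dimension $1$, and $1\notin S$.

\medskip
Let $b\in N$ be generic, and put $F_n=K_{\le n}\cup bG_n$. These sets increase to $N$, and
$|F_{n-1}|\le n|G_{n-1}|$. Let $\sigma$ be the leftmost string of length $\langle e,b\rangle$
that is an initial segment of infinitely many $\tau_s$. Only finitely many $\tau_s$ are left
of $\sigma$, so $n_\sigma$ has a final value $n_0$, which it takes at every stage $s>n_0$ with
$\sigma\subseteq\tau_s$. Let $x$ be the least element of $N\setminus F_{n_0}$, and let $m>n_0$
be least with $x\in F_m$.

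Claim~\ref{cl:follow} applies to $(b,x)$ at level $m$. Since $b\notin K_m$,
Lemma~\ref{lem:rebuild}(2) gives $x\notin K_m$. So $x=bg$ for some
$g\in G_m\setminus G_{m-1}$, and $g$ is odd at level $m$ by Lemma~\ref{lem:rebuild}(3). As
$t_m>n_0$, the state $\sigma_m$ is not left of $\sigma$. This leaves two subcases.

\medskip\noindent\textbf{Subcase 3a.} $\sigma0$ is left of $\sigma_m$.

\medskip
Consider a sufficiently late stage $s>t_m$ with $\sigma$ a proper initial segment of $\tau_s$.
Every $x'<x$ lies in $F_{n_0}$, so $(m,g)$ satisfies (A2). Any level attacked at stage $s$ is
greater than $m$, since otherwise we would act at a level at most $m$. So $(m,g)$ also
satisfies (A1). But then $\sigma$ attacks a level at most $m$, a contradiction.

\medskip\noindent\textbf{Subcase 3b.} $\sigma0$ is an initial segment of $\sigma_m$.

\medskip
At stage $t_m$, the string $\sigma$ attacked some pair $(m^*,g^*)$ with $m^*\ge m$, and level
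$m$ was rebuilt. Let $x^*$ be the witness to (A2). The levels up to $n_0$ were already final,
so every $x'<x^*$ lies in $F_{n_0}$. The symbol that showed $x^*$ received its final
interpretation at this stage. So by Lemma~\ref{lem:rebuild}(5), the pair $(b,x^*)$ has the
$m$-type of some pair $(\iota(u),\iota(ug^*))$, with $u\in A(d)$ and $d\in S$. We have
$d\ne0$ because $b\notin K_m$, and $d\ne1$ because $1\notin S$. By
Lemma~\ref{lem:rebuild}(2) and (4), $x^*\notin F_m$. Thus $x^*$ is the least element outside
$F_{n_0}$, that is, $x^*=x$. This contradicts $x\in F_m$.
\end{proof}

\begin{theorem}\label{thm:main}
A finite set $S\subset\omega$ is the spectrum of a disintegrated strongly minimal theory if
and only if $S\setminus\{0,1\}$ is empty or is an interval $[2,k]$.
\end{theorem}

\begin{proof}
If $S$ has this form, then $S\cup[2,k]=S$ for $k=\max(S\cup\{1\})$, and
Proposition~\ref{prop:build} gives a theory with spectrum $S$.

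Conversely, suppose $S=\SCM(T)$ has largest element $n\ge2$. If $\acl(\emptyset)$ is
infinite, then $M_i$ has dimension $i$, and Theorem~\ref{thm:down} gives $[2,n]\subseteq S$.
If $\acl(\emptyset)$ is finite, then $M_i$ has dimension $i+1$, and the same theorem gives
$[1,n]\subseteq S$.
\end{proof}

\end{document}
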